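\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Escape of a tagged particle in exclusion processes on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the symmetric simple exclusion process on an infinite graph of bounded degree, started from a product measure with densities bounded away from $0$ and $1$. We show that a tagged particle escapes at linear speed on every non-amenable graph, and that it inherits the heat kernel decay of the random walk on every transient transitive graph. In equilibrium it is transient exactly when the walk is, provided that paths of vertices of degree two have bounded length. This proviso cannot be dropped. The main tool is a Nash inequality which holds uniformly over inhomogeneous product measures.
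\end{abstract}
\keywords{Tagged particle, exclusion processes, non-amenable graphs, transience, Nash inequality}

\maketitle

\section{Introduction}

Run the symmetric simple exclusion process on an infinite graph $G$, and let $X_t$ be the position of one particle. In the absence of the others, $X_t$ would be a random walk, and the geometry of $G$ would dictate its behavior. It would be transient if and only if the resistance to infinity is finite, and it would have positive speed whenever $G$ is non-amenable. A basic question is how much of this survives the exclusion rule. The study of the tagged particle goes back to Spitzer \cite{sp}. On $\bb Z$ it moves on the scale $t^{1/4}$ \cite{a}. On $\bb Z^d$, $d\ge2$, it is diffusive \cite{kv}, and Giunti, Gu and Mourrat \cite{ggm} bounded its transition probability by means of spectral gap estimates in boxes. Outside the Euclidean setting, positive speed was proved by Chen, Chen, Gantert and Schmid \cite{ccgs} for regular trees, and by Gantert and Schmid \cite{gs} for Galton--Watson trees without leaves.

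All these works assume equilibrium. The two on trees compute the mean drift from the stationary law of the environment seen from the particle. A general graph offers neither a formula for the drift nor a stationary environment. Since $X_t$ is not a Markov process, even transience is not straightforward, as is stressed in \cite{gs}. We know of no earlier proof of transience, let alone of positive speed, for general non-amenable Cayley graphs. Away from equilibrium there are limit theorems on lattices \cite{jl,r}, but we know of none on non-amenable graphs.

In this work we answer these questions for graphs of bounded degree. On every non-amenable graph the tagged particle escapes linearly, starting from any product measure with densities in $[\varepsilon,1-\varepsilon]$. No regularity of the density profile is needed. This is a consequence of a bound on $\bb P(X_t=y)$ in terms of the heat kernel of $G$. In equilibrium on transient Cayley graphs we match this bound from below, which extends the theorems of Kesten and Varopoulos to the tagged particle. We also show that in equilibrium the particle has the same type, recurrent or transient, as the walk, unless $G$ has arbitrarily long paths of vertices of degree two. With such paths it can be recurrent at every density on a transient graph.

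The proof follows Nash's method \cite{n,c}, which is also the general strategy of \cite{ggm}. Two difficulties have to be dealt with.

The first is that the particle cannot move when its surroundings are full. We show that the occupation of a site can be changed at a cost bounded by the Dirichlet form times the resistance from that site to infinity. In equilibrium on $\bb Z^d$, $d\geq3$, the use of transience for such a purpose goes back to \cite{svy}. Once sites can be emptied, particles can pass each other at a vertex of degree three, by a manoeuvre like those in \cite{sa,ccgs}.

The second is that the law at time $t$ is not explicit. It is, however, a mixture of product measures, and our Nash inequality is linear in the underlying measure. So it is enough to prove the inequality for product measures whose densities vary arbitrarily from site to site. Telescoping along paths under a product measure is used in the flow lemma of \cite{jm} and in the one-site replacement lemma of \cite{fx}, for slowly varying densities. To handle rough densities we telescope along a random set of sites on which the occupation variables are fair coins. This set comes from the classical extraction of a Bernoulli part \cite{mcd}.

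Section \ref{sec2} contains the definitions and the statements. Section \ref{sec3} is devoted to the key estimate, a comparison lemma for the Dirichlet form. In Section \ref{sec4} we derive the Nash inequality and the results out of equilibrium, and in Section \ref{sec5} the results in equilibrium. The Appendix collects the facts on electrical networks that we use.

\section{The Model and Main results}\label{sec2}

\subsection{The tagged particle}
Let $G=(V,E)$ be an infinite connected simple graph with degrees at most $D$. For $f:V\to\bb R$ put
$$\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)],\qquad \mc D(f)=\sum_{\{x,y\}\in E}[f(x)-f(y)]^2 .$$
Let $p_t=e^{t\Delta}$ be the heat kernel of the random walk, and $\varphi(t)=\sup_xp_t(x,x)$. By the spectral theorem $\varphi$ is non-increasing and log-convex. Moreover $\varphi(0)=1$, $\varphi(t)\ge e^{-Dt}$, and $p_t(x,y)\le\varphi(t)$ for all $x,y$.

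Each edge carries a Poisson clock of rate one. When it rings and exactly one endpoint is occupied, the particle there jumps across the edge. Write $\eta_t\in\Omega=\{0,1\}^V$ for the configuration and $X_t$ for the position of the tagged particle. For $e=\{y,z\}$, let $\eta^e=\eta^{yz}$ be $\eta$ with the values at $y$ and $z$ exchanged, and let $x^e$ be the image of $x$ under the transposition of $y$ and $z$. The pair $(X_t,\eta_t)$ is a Markov process on $\{(x,\eta):\eta(x)=1\}$ with generator
$$LF(x,\eta)=\sum_{e=\{y,z\}\in E}\mathbf 1\{\eta(y)\ne\eta(z)\}\,\big[F(x^e,\eta^e)-F(x,\eta)\big].$$
We refer to \cite{l} for its construction. Up to any finite time, the path of the tagged particle depends almost surely on finitely many clocks and initial values.

For $\varepsilon\in(0,1/2)$, let $\mc P_\varepsilon$ be the set of product measures $\mu$ on $\Omega$ with
$$\rho(x):=\mu\{\eta(x)=1\}\in[\varepsilon,1-\varepsilon]\quad\text{for all }x\in V.$$
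The equilibrium measure $\nu_\rho$ is the product measure of constant density $\rho\in(0,1)$. Under $\bb P^\mu_x$ we have $X_0=x$, and $\eta_0$ has law $\mu(\,\cdot\mid\eta(x)=1)$. The tagged particle is \emph{transient} if it almost surely leaves every finite set for good. It is \emph{recurrent} if it almost surely returns to its starting point at arbitrarily large times.

\subsection{Speed}
The graph is \emph{non-amenable} if $\inf|\partial A|/|A|>0$, where $A$ ranges over finite nonempty sets of vertices and $\partial A$ is the set of edges leaving $A$.

\begin{theorem}\label{speed}
Let $G$ be non-amenable. For every $\varepsilon\in(0,1/2)$ there exists $v>0$ such that, for all $\mu\in\mc P_\varepsilon$ and $x\in V$,
$$\liminf_{t\to\infty}\frac{\dist(x,X_t)}t\,\ge\, v\qquad\bb P_x^\mu\text{-almost surely.}$$
\end{theorem}

\subsection{Transition probabilities}
Theorem \ref{speed} comes from an estimate that needs only
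\begin{equation}\label{U}
R:=\int_0^\infty\varphi(t)\,dt<\infty .
\end{equation}
This holds on non-amenable graphs and on all transient vertex-transitive graphs. Define the geometric mean
$$\overline\varphi(t)=\exp\Big\{\frac1t\int_0^t\log\varphi(s)\,ds\Big\}.$$

\begin{theorem}\label{heat}
Assume \eqref{U}. For every $\varepsilon\in(0,1/2)$ there exist $c,C>0$ such that, for all $\mu\in\mc P_\varepsilon$, $x,y\in V$ and $t>0$,
$$\bb P^\mu_x(X_t=y)\,\le\, C\,\overline\varphi(ct).$$
Moreover, the tagged particle is transient under $\bb P_x^\mu$.
\end{theorem}

A bound $\varphi(t)\le At^{-\alpha}$ or $\varphi(t)\le Ae^{-at^\beta}$ passes to $\overline\varphi$ with the same exponent $\alpha$ or $\beta$. For instance, on $\bb Z^d$ with $d\ge3$ we get the bound $Ct^{-d/2}$ out of equilibrium. In general, log-convexity gives
\begin{equation}\label{power}
\overline\varphi(ct)\le\varphi(ct)^{1/2}\le\varphi(t)^{c/2},\qquad 0<c\le1 .
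\end{equation}

\begin{remark}\rm
Theorems \ref{speed} and \ref{heat} extend by integration to mixtures of measures in $\mc P_\varepsilon$. These mixtures form a weakly compact set which the dynamics preserves (see Subsection \ref{sec42}). The set therefore contains the extremal invariant measures associated with harmonic functions $V\to[\varepsilon,1-\varepsilon]$; see \cite[Section VIII.1]{l}.
\end{remark}

On groups there is a lower bound of the same kind.

\begin{theorem}\label{lower}
Let $G$ be a Cayley graph, with identity $o$. For all $\rho\in(0,1)$ and $t\ge0$,
$$\bb P^{\nu_\rho}_o(X_t=o)\,\ge\, p_{(1-\rho)t}(o,o).$$
\end{theorem}

\subsection{Recurrence and transience}
We say that $G$ has \emph{bounded corridors} if, for some $\ell$, there is no self-avoiding path of $\ell$ vertices all having degree two.

\begin{theorem}\label{type}
Fix $\rho\in(0,1)$ and $x\in V$, and consider the law $\bb P^{\nu_\rho}_x$. If $G$ is recurrent, so is the tagged particle. If $G$ is transient and has bounded corridors, the tagged particle is transient.
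\end{theorem}

\begin{theorem}\label{example}
In the rooted binary tree, replace each edge between generations $n-1$ and $n$ by a path of $\ell_n=\lceil2^{n/2}\rceil$ edges. The resulting graph is transient, but the tagged particle is recurrent under $\bb P^{\nu_\rho}_x$ for all $\rho\in(0,1)$ and all $x$.
\end{theorem}

Attaching a leaf to each vertex of this tree makes the tagged particle transient, by Theorem \ref{type}. Hence its type is not invariant under rough isometries.

For the random walk on a Cayley graph the following facts are classical \cite{w}. The walk is recurrent exactly when the group is virtually $\bb Z$ or $\bb Z^2$. The return probability decays exponentially exactly when the group is non-amenable. It has order $t^{-d/2}$ under polynomial growth of degree $d$, and its logarithm has order $-t^{1/3}$ for polycyclic groups of exponential growth. Together with \eqref{power} and Theorems \ref{heat}, \ref{lower} and \ref{type}, this gives the next statement.

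\begin{corollary}
Let $G$ be a Cayley graph of an infinite finitely generated group, let $\rho\in(0,1)$, and put $q(t)=\bb P_o^{\nu_\rho}(X_t=o)$. The tagged particle is recurrent if the group is virtually $\bb Z$ or $\bb Z^2$. For all other groups it is transient, and
$$-\log q(t)\asymp-\log p_t(o,o)\qquad\text{as }t\to\infty .$$
In particular $q$ decays exponentially if and only if the group is non-amenable, and $-\log q(t)\asymp t^{1/3}$ for polycyclic groups of exponential growth. Under polynomial growth of degree $d\ge3$, $q(t)\asymp t^{-d/2}$.
\end{corollary}

We do not obtain heat kernel upper bounds on recurrent graphs, and we do not prove that $\dist(x,X_t)/t$ converges. We also leave open whether, on amenable groups, the tagged particle has positive speed exactly when the walk does.

\section{A comparison lemma}\label{sec3}

The goal of this section is Lemma \ref{comp}. We state it in Subsection \ref{sec31}, prepare its proof in Subsections \ref{sec32} and \ref{sec33}, and prove it in Subsection \ref{sec34}. Fix $\mu\in\mc P_\varepsilon$ and write $\|\cdot\|$ for the norm of $L^2(\mu)$. Constants $c,C$ depend only on $G$ and $\varepsilon$, and may change from line to line.

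\subsection{Notation and statement}\label{sec31}
Let $\eta^{w,a}$ be $\eta$ with the value at $w$ set to $a$. For $g:\Omega\to\bb R$, put
$$\partial_wg(\eta)=g(\eta^{w,1})-g(\eta^{w,0}),\qquad\nabla_{yz}g(\eta)=g(\eta^{yz})-g(\eta).$$
We call $g$ \emph{local} if it depends on finitely many coordinates. A function $F(x,\eta)$ is local if each $F(x,\cdot)$ is local and all but finitely many of them vanish. For such $F$ define
$$F_x(\eta)=F(x,\eta^{x,1}),$$
which does not depend on $\eta(x)$. Define also
\begin{gather*}
\Gamma_xF(\eta)=\eta(x)\sum_{e=\{y,z\}\in E}\mathbf 1\{\eta(y)\ne\eta(z)\}\big[F(x^e,\eta^e)-F(x,\eta)\big]^2,\\
\mc E_x(F)=\int\Gamma_xF\,d\mu,\qquad \mc E(F)=\sum_{x\in V}\mc E_x(F).
\end{gather*}
Edges not containing $x$ leave a tagged particle at $x$ in place. Since $\rho(x)\ge\varepsilon$, it follows that
\begin{equation}\label{env}
\sum_{e\not\ni x}\|\nabla_eF_x\|^2\le\varepsilon^{-1}\mc E_x(F).
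\end{equation}

The next lemma says that $\mc E$ controls two moves which the dynamics does not allow: displacing the tagged particle regardless of its neighbors, and creating a particle.

\begin{lemma}[Comparison Lemma]\label{comp}
Assume \eqref{U}. For every local $F$,
$$\sum_{\{x,y\}\in E}\|F_x-F_y\|^2+\sum_{x\in V}\sup_{w\in V}\|\partial_wF_x\|^2\,\le\, C\,\mc E(F).$$
\end{lemma}

We shall often use the following observation. Suppose that a measurable map $\Theta:\Omega\to\Omega$ changes at most $k$ coordinates of each configuration, all in a fixed finite set $W$. Then
\begin{equation}\label{modif}
\|g\circ\Theta\|\le(1+|W|/\varepsilon)^{k/2}\,\|g\|.
\end{equation}
Indeed, $g(\Theta\eta)^2$ is at most the sum, over $U\subset W$ with $|U|\le k$, of $g^2$ evaluated at $\eta$ flipped on $U$. The term indexed by $U$ has integral at most $\varepsilon^{-|U|}\|g\|^2$.

\subsection{A replacement lemma}\label{sec32}
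We begin with an elementary moving particle estimate. Sharper versions for inhomogeneous measures can be found in \cite{q}.

\begin{lemma}\label{move}
Let $w_0,\dots,w_r$ be a self-avoiding path with edges $e_1,\dots,e_r$. For every local $g$,
$$\|\nabla_{w_0w_r}g\|\le Cr^2\sum_{j=1}^r\|\nabla_{e_j}g\|.$$
\end{lemma}
\begin{proof}
Suppose that $\eta(w_0)=1$ and $\eta(w_r)=0$; in the opposite case reverse the path. Move the last particle on the path to $w_r$. Then move the preceding particle to the site where the last one started, and so on. The final configuration is $\eta^{w_0w_r}$, and each edge is crossed exactly once.

Let $\Theta_j\eta$ be the configuration just before $e_j$ is crossed, with $\Theta_j\eta=\eta$ if $\eta(w_0)=\eta(w_r)$. It differs from $\eta$ at no more than four sites: the end of the path, and the starting point, current position and target of the moving particle. Since $|\nabla_{w_0w_r}g|\le\sum_j|\nabla_{e_j}g|\circ\Theta_j$, the lemma follows from \eqref{modif}.
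\end{proof}

For $E'\subset E$, let $\mc D_{E'}(f)$ be the sum defining $\mc D(f)$ restricted to $E'$. The next lemma replaces the creation of a particle by exchanges along edges.

\begin{lemma}[Replacement Lemma]\label{rep}
Let $E'\subset E$, $w\in V$ and $K<\infty$. Suppose that $f(w)^2\le K\mc D_{E'}(f)$ for all finitely supported $f$. Then, for every local $g$,
$$\|\partial_wg\|^2\le CK\sum_{e\in E'}\|\nabla_eg\|^2 .$$
\end{lemma}
\begin{proof}
A \emph{ray} is an infinite self-avoiding path. We first show that, for every ray $w=w_0,w_1,\dots$ with edges $e_1,e_2,\dots$,
\begin{equation}\label{ray}
\|\partial_wg\|\le C\sum_{j\ge1}\|\nabla_{e_j}g\|.
\end{equation}

Let $\eta$ have law $\mu$. Given $\eta$, put each $i\ge0$ in a random set $S$ independently, with probability $\varepsilon/\rho(w_i)$ if $\eta(w_i)=1$ and $\varepsilon/(1-\rho(w_i))$ otherwise. Both probabilities lie in $[\varepsilon,1]$, so $S$ is almost surely infinite. Given $S$, the coordinates of $\eta$ are independent, and $\eta(w_i)$ is a fair coin for each $i\in S$. Write $\|\cdot\|_S$ for the $L^2$ norm conditional on $S$.

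Let $i,j\in S$. The conditional law is invariant under the exchange of $w_i$ and $w_j$, so
$$\|\partial_{w_j}g\|_S=\|\partial_{w_i}(g+\nabla_{w_iw_j}g)\|_S .$$
Also $\|\partial_{w_i}g'\|_S\le2\|g'\|_S$ for any $g'$, because $\eta(w_i)$ is fair. Hence
$$\|\partial_{w_i}g\|_S\le\|\partial_{w_j}g\|_S+2\|\nabla_{w_iw_j}g\|_S .$$
Let $A_{ij}$ be the event that $i<j$ are consecutive elements of $S$. Since $\partial_{w_j}g=0$ for large $j$, telescoping gives
$$\mathbf 1\{0\in S\}\,\|\partial_wg\|_S\le2\sum_{i<j}\mathbf 1_{A_{ij}}\|\nabla_{w_iw_j}g\|_S .$$
Now take $L^2$ norms with respect to $S$. Given $\eta$, the event $\{0\in S\}$ has probability at least $\varepsilon$, and $A_{ij}$ has probability at most $(1-\varepsilon)^{j-i-1}$. By Minkowski's inequality,
$$\sqrt\varepsilon\,\|\partial_wg\|\le2\sum_{i<j}(1-\varepsilon)^{(j-i-1)/2}\|\nabla_{w_iw_j}g\|.$$
Apply Lemma \ref{move} to each term. An edge lies in at most $r$ segments of length $r$, and $\sum_rr^3(1-\varepsilon)^{r/2}<\infty$. This proves \eqref{ray}.

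Let $H$ be the component of $w$ in $(V,E')$. It is infinite, for otherwise its indicator would violate the hypothesis. For $u\in H$, let $f(u)$ be the infimum of $\sum_e\|\nabla_eg\|$ over the rays of $H$ starting at $u$, the sum running over the edges of the ray. Put $f=0$ outside $H$.

Only finitely many edges have $\nabla_eg\ne0$. Deleting them from $H$ leaves finitely many components, and $f$ vanishes on the infinite ones. Thus $f$ has finite support. For $\{u,u'\}\in E'$ we have $|f(u)-f(u')|\le\|\nabla_{uu'}g\|$, since a ray from $u'$ either passes through $u$ or can be extended backwards to $u$. By \eqref{ray} and the hypothesis,
$$\|\partial_wg\|^2\le Cf(w)^2\le CK\sum_{e\in E'}\|\nabla_eg\|^2 .\qedhere$$
\end{proof}

\subsection{Junctions}\label{sec33}
Suppose that $G$ has bounded corridors, with parameter $\ell$. By Lemma \ref{net} in the Appendix, this is the case under \eqref{U}.

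Fix an edge $\{x,y\}$. By K\"onig's lemma there is a ray $v_0,v_1,\dots$ with
$$\{v_0,v_1\}=\{x,y\},\qquad\dist(v_i,\{x,y\})=i-1\quad\text{for }i\ge1.$$
Some $v_k$ with $3\le k\le\ell+2$ has degree at least three. Let $v_*$ be a neighbor of $v_k$ other than $v_{k-1}$ and $v_{k+1}$. Comparing distances to $\{x,y\}$ shows that $v_*$ is not on the ray. We call
$$T=\{v_0,\dots,v_k,v_*\}$$
the \emph{junction} of the edge. It lies within distance $\ell+3$ of both $x$ and $y$, and a vertex belongs to at most $C$ junctions. Put $\mc E_T=\sum_{u\in T}\mc E_u$.

Assume that we have some way to \emph{expel} from $T$ an untagged particle standing at $v_k$. Then we can empty any connected $A\subset T$ which contains $v_k$ but not the tagged particle. To do so, repeatedly take a particle of $A$ closest to $v_k$ within $A$, move it to $v_k$ along a shortest path, and expel it.

If the tagged particle is at $v_i$ with $i\in\{0,1\}$, the \emph{parking procedure} consists of three stages:
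\begin{enumerate}
\item empty $\{v_{i+1},\dots,v_k,v_*\}$;
\item move the tagged particle to $v_*$;
\item empty $\{v_0,\dots,v_k\}$.
\end{enumerate}
It uses at most $|T|$ expulsions and at most $C$ allowed jumps inside $T$. The tagged particle stays in $T$ and ends up alone there, at $v_*$.

\subsection{Proof of Lemma \ref{comp}}\label{sec34}
Fix an edge $\{x,y\}$ with junction $T$, and put $z=v_{k+1}$. Let $E_T$ be the set of edges with no endpoint in $T$. By Lemma \ref{net}(iii), we may apply Lemma \ref{rep} with $E'=E_T$ and $w=z$. Together with \eqref{env}, this gives
\begin{equation}\label{gate}
\|\partial_zF_u\|^2\le C\mc E_u(F)\qquad\text{for all }u\in T.
\end{equation}

Let $\eta^*$ agree with $\eta$ outside $T\cup\{z\}$ and have $v_*$ as its only occupied site in $T\cup\{z\}$. Put $F^*(\eta)=F(v_*,\eta^*)$. Start from the state $(x,\eta^{x,1})$ and delete the particle at $z$, if there is one. Then run the parking procedure, expelling a particle by letting it jump to $z$ and deleting it there. We arrive at $(v_*,\eta^*)$ in at most $C$ steps.

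Each step starts from a state $(u,\xi)$ with $u\in T$ and $\xi=\eta$ outside $T\cup\{z\}$. A jump changes $F$ by at most $(\Gamma_uF(\xi))^{1/2}$, and a deletion changes it by $|\partial_zF_u(\xi)|$ in absolute value. The same applies if we start from $(y,\eta^{y,1})$. By \eqref{modif} and \eqref{gate},
$$\|F_x-F^*\|^2+\|F_y-F^*\|^2\le C\mc E_T(F).$$
Summing over edges bounds the first sum in the lemma.

Since $F^*$ does not depend on $\eta(y)$,
$$\|\partial_yF_x\|^2=\|\partial_y(F_x-F^*)\|^2\le2\varepsilon^{-1}\|F_x-F^*\|^2\le C\mc E_T(F).$$
Since $F_x$ does not depend on $\eta(x)$, we have $|\nabla_{xy}F_x|\le|\partial_yF_x|$. We can therefore add to \eqref{env} the edges containing $x$, and obtain
$$\sum_{e\in E}\|\nabla_eF_x\|^2\le C\sum_{u:\,\dist(u,x)\le\ell+3}\mc E_u(F).$$
By Lemma \ref{net}(i) and Lemma \ref{rep} with $E'=E$, the same bound holds for $\sup_w\|\partial_wF_x\|^2$. It remains to sum over $x$.\qed

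\section{Decay of the transition probabilities}\label{sec4}

Throughout this section we assume \eqref{U}. We first prove the Nash inequality, and then apply it forwards and backwards in time to a finite system.

\subsection{A Nash inequality}
For a probability measure $\mu$ on $\Omega$ and a local $F$, put
$$\la F\ra_\mu=\int\sum_{x\in V}\eta(x)F(x,\eta)\,d\mu,\qquad M_\mu(F)=\int\Big(\sum_{x\in V}\eta(x)|F(x,\eta)|\Big)^2d\mu .$$
We write $\mc E^\mu$ for $\mc E$ when the measure needs to be displayed.

\begin{proposition}\label{nash}
There exist $C_1\ge1$ and $\lambda_0>0$ such that, for every mixture $\mu$ of measures in $\mc P_\varepsilon$, every local $F$, and all $\lambda\in(0,\lambda_0]$ and $s\ge0$,
$$\la F^2\ra_\mu\le C_1e^{\lambda s}\varphi(s)M_\mu(F)+C_1\lambda^{-1}\mc E^\mu(F).$$
\end{proposition}
\begin{proof}
Both sides are linear in $\mu$, so we may assume that $\mu\in\mc P_\varepsilon$. Put $J=\sum_x\|F_x\|^2$, which is at least $\la F^2\ra_\mu$. Decompose $F_x=A_x-B_x$, where
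$$A_x=\frac{\eta(x)}{\rho(x)}F_x,\qquad B_x=\frac{\eta(x)-\rho(x)}{\rho(x)}F_x .$$
For fixed $\eta$, regard these as elements $A,B$ of $\ell^2(V)$, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. Let $\Pi$ be the spectral projection of $-\Delta$ on $[0,\lambda]$. As operators, $1-\Pi\le-\Delta/\lambda$ and $\Pi\le e^{\lambda s}p_s$ for every $s\geq0$. By Lemma \ref{comp},
\begin{equation}\label{split}
J\le2\int|\Pi A|^2d\mu+2\int|\Pi B|^2d\mu+C\lambda^{-1}\mc E(F).
\end{equation}
Since $p_s(x,y)\le\varphi(s)$, the first integral is at most $\varepsilon^{-2}e^{\lambda s}\varphi(s)M_\mu(F)$.

For the second integral, choose $s_0\ge1$ with $2e\,\varepsilon^{-1}\varphi(s_0)\le1/2$, and let $\lambda_0=1/s_0$. Then $|\Pi B|^2\le e\,(B,p_{s_0}B)$. We have $\int B_x^2\,d\mu\le\varepsilon^{-1}\|F_x\|^2$. For $x\ne y$, use twice the identity
$$\int(\eta(x)-\rho(x))\,g\,d\mu=\rho(x)(1-\rho(x))\int\partial_xg\,d\mu .$$
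Because $F_x$ does not depend on $\eta(x)$, nor $F_y$ on $\eta(y)$, this gives
$$\int B_xB_y\,d\mu=(1-\rho(x))(1-\rho(y))\int\partial_yF_x\;\partial_xF_y\,d\mu\le\frac{\|\partial_yF_x\|^2+\|\partial_xF_y\|^2}2 .$$
The kernel $p_{s_0}$ is symmetric and stochastic. Hence
$$2\int|\Pi B|^2d\mu\le\frac J2+2e\sum_x\sup_y\|\partial_yF_x\|^2\le\frac J2+C\mc E(F),$$
again by Lemma \ref{comp}. Insert both bounds in \eqref{split}, and use $\lambda\le1$.
\end{proof}

\begin{lemma}\label{ode}
Let $I:[0,t]\to(0,1]$ be continuously differentiable and non-increasing. Suppose that
$$I(r)\le C_1e^{\lambda s}\varphi(s)-C_1\lambda^{-1}I'(r)$$
for all $r\in[0,t]$, $\lambda\in(0,\lambda_0]$ and $s\ge0$. Then $I(t)\le2C_1\overline\varphi(ct)$, where $c=\min\{1,\lambda_0/D\}/(2C_1)$.
\end{lemma}
\begin{proof}
Let $h=-\log I$, so that $h,h'\ge0$. We claim that
$$h(r)+rh'(r)\ge-\log\varphi(cr)-\log(2C_1).$$
If $2C_1h'(r)\ge\lambda_0$, then $rh'(r)\ge Dcr\ge-\log\varphi(cr)$, and the claim holds. Otherwise, every $\lambda\in(2C_1h'(r),\lambda_0]$ satisfies $-C_1\lambda^{-1}I'(r)\le I(r)/2$, whence $I(r)\le2C_1e^{\lambda s}\varphi(s)$. Take $s=cr$, let $\lambda\downarrow2C_1h'(r)$, and use $2C_1c\le1$. This proves the claim. Its left hand side is the derivative of $rh(r)$, so integration over $[0,t]$ finishes the proof.
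\end{proof}

\subsection{The process in finite volume}\label{sec42}
Fix $\mu\in\mc P_\varepsilon$ and a finite set $\Lambda\subset V$. The \emph{$\Lambda$-process} uses only the clocks of edges meeting $\Lambda$. When an edge joining $\Lambda$ to a site $z\notin\Lambda$ rings, we first draw a fresh value of $\eta(z)$ with mean $\rho(z)$, and then perform the jump if it is allowed. The tagged particle is killed when it leaves $\Lambda$.

Start this process from $\mu$. Let $\mu_s$ be the product of the law of $\eta_s$ on $\Lambda$ and of $\mu$ outside $\Lambda$. If labels are ignored, a ring simply exchanges two values. Given the clocks, the values $\eta_s(w)$, $w\in\Lambda$, are therefore distinct members of the independent family formed by the initial and the fresh variables. Thus \emph{$\mu_s$ is a mixture of measures in $\mc P_\varepsilon$}. The same argument applies in infinite volume.

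Write $\la\cdot\ra_s$ and $\mc E^s$ for the quantities associated with $\mu_s$. Let $\mc C_\Lambda$ be the space of functions $H(w,\eta)$ which vanish for $w\notin\Lambda$ and depend only on the restriction of $\eta$ to $\Lambda$. The generator $L_\Lambda$ of the killed process acts on $\mc C_\Lambda$. For $w\in\Lambda$, $L_\Lambda H(w,\eta)$ is the average of $LH(w,\eta)$ over the coordinates outside $\Lambda$. For $H,K\in\mc C_\Lambda$ we have
\begin{equation}\label{ids}
\begin{gathered}
\la KL_\Lambda H\ra_s=\la KLH\ra_s,\qquad \frac d{ds}\la H\ra_s=\la LH\ra_s,\\
\la L(H^2)\ra_s-2\la HLH\ra_s=\mc E^s(H).
\end{gathered}
\end{equation}
The first and third identities are immediate. For the second, apply the generator of the unlabelled process to $\sum_w\eta(w)H(w,\eta)$, and note that $w\mapsto w^e$ maps the occupied sites of $\eta$ onto those of $\eta^e$. The sums in \eqref{ids} run over all $w\in V$, so they include the particles about to enter $\Lambda$.

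\subsection{Proofs of Theorems \ref{heat} and \ref{speed}}\label{sec43}

\begin{proof}[Proof of Theorem \ref{heat}]
Fix $t>0$ and a finite $\Lambda$ containing $x$ and $y$. Consider the $\Lambda$-process started from $\mu$, and tag the particle at $x$ if there is one. Define elements of $\mc C_\Lambda$ by
\begin{align*}
K_s(w,\eta)&=\bb P\big(\eta_0(x)=1,\ X_s=w\ \big|\ \eta_s=\eta\text{ on }\Lambda\big),&&0\le s\le t,\\
H_s(w,\eta)&=\bb P\big(X_{2t}=y\ \big|\ X_s=w,\ \eta_s=\eta\text{ on }\Lambda\big),&&t\le s\le2t.
\end{align*}
Here $H_s$ is understood as the transition probability of the killed process over time $2t-s$. By the Markov property,
\begin{equation}\label{glue}
\bb P\big(\eta_0(x)=1,\ X_{2t}=y\big)=\la K_tH_t\ra_t\le\la K_t^2\ra_t^{1/2}\la H_t^2\ra_t^{1/2}.
\end{equation}

Clearly $\sum_w\eta(w)K_s(w,\eta)\le1$. Also $\sum_w\eta(w)H_s(w,\eta)\le1$, because all particles can be run with the same clocks and at most one of them is at $y$ at time $2t$. Hence $M_{\mu_s}(K_s)\le1$ and $M_{\mu_s}(H_s)\le1$.

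Since $\partial_sH_s=-L_\Lambda H_s$, the identities \eqref{ids} give
$$\frac d{ds}\la H_s^2\ra_s=\mc E^s(H_s).$$
For fixed $H\in\mc C_\Lambda$ we have $\la K_sH\ra_s=\bb E[\eta_0(x)H(X_s,\eta_s)]$, whose derivative is $\la K_sLH\ra_s$. Write $\la K_s^2\ra_s$ as the finite sum of $(K_s\mu_s)^2/\mu_s$ over the states in $\Lambda$. Differentiating it, we get
$$\frac d{ds}\la K_s^2\ra_s=2\la K_sLK_s\ra_s-\la L(K_s^2)\ra_s=-\mc E^s(K_s).$$

Consider the functions $r\mapsto\la K_r^2\ra_r$ and $r\mapsto\la H_{2t-r}^2\ra_{2t-r}$ on $[0,t]$. They are at most one. They are positive, since with positive probability no clock rings. By Proposition \ref{nash}, both satisfy the assumptions of Lemma \ref{ode}. So \eqref{glue} is at most $2C_1\overline\varphi(ct)$. Divide by $\rho(x)\ge\varepsilon$ and let $\Lambda\uparrow V$ to obtain the stated bound.

For transience, Jensen's inequality gives
$$\overline\varphi(t)=\frac et\exp\Big\{\frac1t\int_0^t\log(s\varphi(s))\,ds\Big\}\le\frac e{t^2}\int_0^ts\varphi(s)\,ds,$$
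so that $\int_0^\infty\overline\varphi\,dt\le eR$. The expected time spent at each vertex is thus finite. The expected number of jumps out of a vertex is at most $D$ times the expected time spent there. Hence each vertex receives finitely many visits, of finite total length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
By Cheeger's inequality \cite[Chapter 6]{lp}, $\varphi(t)\le e^{-\lambda_1t}$ for some $\lambda_1>0$. Theorem \ref{heat} then gives $\bb P_x^\mu(X_t=y)\le Ce^{-ct}$. A ball of radius $r$ has at most $D^{r+1}$ vertices. With $v=c/(2\log D)$,
$$\sum_{n\ge1}\bb P_x^\mu\big(\dist(x,X_n)\le vn\big)\le C\sum_{n\geq1}e^{-cn/2}<\infty .$$
The Borel--Cantelli lemma proves the result along integer times. The jumps of $X$ are dominated by a Poisson process of rate $D$, so their number in $[n,n+1]$ is almost surely $o(n)$.
\end{proof}

\section{The equilibrium}\label{sec5}

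In this section $\mu=\nu_\rho$, constants may depend on $\rho$, and we no longer assume \eqref{U}. Let
$$m=\sum_{x\in V}\delta_x\otimes\nu_\rho(\,\cdot\mid\eta(x)=1),$$
and let $(\cdot,\cdot)_m$ be the scalar product of $L^2(m)$. Each map $(x,\eta)\mapsto(x^e,\eta^e)$ preserves $m$, so $m$ is reversible. For local $F$, and for finitely supported $f$ viewed as a function of the tagged position,
\begin{equation}\label{forms}
(F,-LF)_m=\frac{\mc E(F)}{2\rho},\qquad(f,-Lf)_m=(1-\rho)\mc D(f).
\end{equation}

\subsection{The lower bound}
We use Jensen's inequality under a trace, as in Berezin's inequality \cite{b}.

\begin{proof}[Proof of Theorem \ref{lower}]
The space $\ell^2(V)$ embeds isometrically in $L^2(m)$, and the second identity in \eqref{forms} extends to it by continuity. Let $A(x,y)=\bb P^{\nu_\rho}_x(X_t=y)$. For $f\in\ell^2(V)$ with $f\neq0$, the spectral theorem and Jensen's inequality give
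$$(f,Af)=(f,e^{tL}f)_m\ge|f|^2\exp\big\{-(1-\rho)t\,\mc D(f)/|f|^2\big\}.$$
On bounded operators commuting with the action of the group, $\tau(B)=B(o,o)$ satisfies $\tau(BB')=\tau(B'B)$. Let $\Pi_j$ be the spectral projection of $-\Delta$ on $[j\delta,(j+1)\delta)$, and let $f_j=\Pi_j\mathbf 1_o$. Then
$$A(o,o)=\sum_j\tau(\Pi_jA\Pi_j)=\sum_j(f_j,Af_j)\ge\sum_j|f_j|^2e^{-(1-\rho)t(j+1)\delta}.$$
As $\delta\downarrow0$, the last sum converges to $p_{(1-\rho)t}(o,o)$.
\end{proof}

\subsection{Transience}
On a general transient graph the resistances to infinity are unbounded, and Lemma \ref{comp} is not available. An averaged version holds without any assumption on resistances.

\begin{lemma}\label{mean}
Assume that $G$ has bounded corridors. Let $F$ be local and $f(x)=\int F_x\,d\nu_\rho$. Then $\mc D(f)\le C\mc E(F)$.
\end{lemma}
\begin{proof}
Fix an edge $\{x,y\}$ with its ray and its junction $T$. Since $\nu_\rho$ is invariant under exchanges,
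$$f(x)-f(y)=\int Z\,d\nu_\rho,\qquad Z(\eta)=F(x,\eta^{x,1})-F\big(y,(\eta^{x,1})^{xy}\big).$$
Let $N(\eta)$ be the least $r$ such that $\{v_{k+1},\dots,v_{k+r}\}$ contains $|T|$ vacant sites. It has a negative binomial law, so $\nu_\rho(N=r)\le Ce^{-cr}$.

Run the parking procedure from each of the two states appearing in $Z$, now with the following expulsion. Move the first vacancy beyond $v_k$ back along the ray to $v_{k+1}$, and let the particle at $v_k$ jump there. This uses only allowed jumps. Its net effect outside $T$ is to fill the first vacant site beyond $v_k$. The two initial states agree outside $T$ and have the same number of particles in $T$. So the two procedures end in the same state.

On $\{N=r\}$ they take at most $Cr$ steps. Every intermediate configuration differs from $\eta$ at no more than $2|T|+1$ sites, all in $T\cup\{v_{k+1},\dots,v_{k+r}\}$. By \eqref{modif},
$$\|\mathbf 1\{N=r\}Z\|\le Cr^C\,\mc E_T(F)^{1/2}.$$
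The Cauchy--Schwarz inequality yields
$$|f(x)-f(y)|\le\sum_r\nu_\rho(N=r)^{1/2}\,Cr^C\,\mc E_T(F)^{1/2}\le C\mc E_T(F)^{1/2}.$$
Square and sum over edges.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{type}]
Let $\Lambda\ni x$ be finite and $\kappa>0$. The generator $L_\Lambda$ is symmetric on $\mc C_\Lambda\subset L^2(m)$, with the quadratic form in \eqref{forms}. By the variational formula for the resolvent and Lemma \ref{mean}, the $\Lambda$-process satisfies
\begin{align*}
\int_0^\infty e^{-\kappa t}\,\bb P_x^{\nu_\rho}(X_t=x)\,dt
&=\sup_{F\in\mc C_\Lambda}\Big\{2f(x)-\kappa(F,F)_m-\frac{\mc E(F)}{2\rho}\Big\}\\
&\le\sup_f\big\{2f(x)-c\,\mc D(f)\big\},
\end{align*}
where the last supremum is over finitely supported $f$. It is finite by \eqref{green}, since $G$ is transient. The kernel $\int_0^\infty e^{-\kappa t}\bb P_x^{\nu_\rho}(X_t=y)\,dt$ is positive semidefinite. For fixed $x,y$ it is therefore bounded uniformly in $\kappa$ and $\Lambda$. By Fatou's lemma, the infinite system spends a finite expected time at each vertex. Transience follows as in Subsection \ref{sec43}.
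\end{proof}

\subsection{Recurrence}
The next lemma is the usual Dirichlet principle. We include the proof because the state space is uncountable.

\begin{lemma}\label{rec}
Suppose that there are local functions $F^n$ with $F^n(x,\cdot)\equiv1$ and $\mc E(F^n)\to0$. Then the tagged particle is recurrent under $\bb P_x^{\nu_\rho}$.
\end{lemma}
\begin{proof}
Let $Q=e^L$, and let $A$ be the set of states with the tagged particle at $x$, so that $m(A)=1$. Let $\sigma$ and $\sigma^+$ be the first integer times, respectively $\ge0$ and $\ge1$, at which the process is in $A$. For $\theta\in(0,1)$, let $u$ be the expectation of $\theta^\sigma$ as a function of the initial state. Then $u\le\sum_j\theta^jQ^j\mathbf 1_A$ belongs to $L^2(m)$, and $(1-\theta Q)u$ vanishes outside $A$. Since $u=F^n=1$ on $A$,
$$(u,(1-\theta Q)u)_m=(F^n,(1-\theta Q)u)_m=1-\bb E_x^{\nu_\rho}[\theta^{\sigma^+}].$$
By the Cauchy--Schwarz inequality for the positive form $1-\theta Q$, this number is at most $(F^n,(1-\theta Q)F^n)_m$. Letting $\theta\uparrow1$,
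$$\bb P_x^{\nu_\rho}(\sigma^+=\infty)\le(F^n,(1-Q)F^n)_m\le\frac{\mc E(F^n)}{2\rho}\longrightarrow0 .$$
So the states of $A$ from which return is not certain form an $m$-null set. As $m$ is invariant, this set is almost surely avoided at all integer times. Hence there is no last visit to $A$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{type}]
If $G$ is recurrent, there are finitely supported $f_n$ with $f_n(x)=1$ and $\mc D(f_n)\to0$ \cite[Chapter 2]{lp}. Apply Lemma \ref{rec} and \eqref{forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The resistance from the root to infinity is $\sum_n\ell_n2^{-n}<\infty$, so the graph is transient.

Consider one of the subdivided edges, with vertices labelled $0,\dots,\ell$. When the tagged particle is at an interior vertex $i$, put
$$Y(i,\eta)=\frac1\ell\Big[\sum_{0<j<i}j\,\eta(j)-\sum_{i<j<\ell}(\ell-j)\,\eta(j)\Big].$$
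A jump of the tagged particle between interior vertices does not change $Y$. A jump of another particle changes $Y$ by $\pm1/\ell$ if it crosses an edge of the path, and leaves $Y$ unchanged otherwise. Define $\Psi(0,\eta)=0$, $\Psi(\ell,\eta)=1$, and
$$\Psi(i,\eta)=\min\Big\{1,\max\Big\{0,\ \frac12+\frac{2Y(i,\eta)}{\rho\ell}\Big\}\Big\},\qquad0<i<\ell .$$

We estimate the contribution of this path to $\mc E(\Psi)$. Jumps of untagged particles contribute at most $\ell\cdot\ell\cdot(2/(\rho\ell^2))^2\le C\ell^{-2}$. The mean of $Y(1,\cdot)$ is $-\rho(\ell-1)(\ell-2)/(2\ell)$. By Hoeffding's inequality, $\Psi(1,\cdot)=0$ except with probability $Ce^{-c\ell}$. Likewise $\Psi(\ell-1,\cdot)=1$ except with probability $Ce^{-c\ell}$. So the jumps of the tagged particle across the two end edges contribute at most $Ce^{-c\ell}$. The total is at most $C\ell^{-2}$.

Choose $n_0$ such that $x$ lies within the first $n_0$ generations. Let $a_n=1$ for $n\le n_0$ and $a_{n_0+j}=\max\{0,1-j/M\}$ for $j\geq1$. On each path from generation $n-1$ to generation $n$, set $F^M=a_{n-1}+(a_n-a_{n-1})\Psi$. This defines a local function with $F^M(x,\cdot)\equiv1$, and
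$$\mc E(F^M)\le C\sum_n2^n\ell_n^{-2}(a_n-a_{n-1})^2\le\frac CM .$$
Lemma \ref{rec} completes the proof.
\end{proof}

\section{Appendix}

Let $\gamma(x,y)=\int_0^\infty p_t(x,y)\,dt$ be the Green function of the walk. For finitely supported $f$,
\begin{equation}\label{green}
f(x)^2\le\gamma(x,x)\,\mc D(f)
\end{equation}
whenever $G$ is transient. This follows from $f(x)^2\le(\kappa-\Delta)^{-1}(x,x)\,(f,(\kappa-\Delta)f)$ by letting $\kappa\downarrow0$.

\begin{lemma}\label{net}
Assume \eqref{U}, and let $f$ be finitely supported.
\begin{enumerate}
\item[(i)] $f(x)^2\le R\,\mc D(f)$ for all $x\in V$.
\item[(ii)] $G$ has bounded corridors.
\item[(iii)] For every junction $T$, $f(v_{k+1})^2\le C\mc D_{E_T}(f)$, where $E_T$ is the set of edges with no endpoint in $T$ and $C$ depends only on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{green}. For (ii), let $w_{-j},\dots,w_j$ be a self-avoiding path of vertices of degree two. Apply (i) to the function equal to $1-|i|/j$ at $w_i$ and to zero elsewhere. This gives $j\le2R$.

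For (iii), let $\psi(u)$ be the probability that the walk started at $u$ never visits $T$. The vertex $w=v_{k+1+r}$ is at distance at least $r$ from $T$. Since $\gamma(a,a)\ge1/D$, for every $s>0$ we have
$$1-\psi(w)\le\sum_{a\in T}\frac{\gamma(w,a)}{\gamma(a,a)}\le D|T|\Big(s\,\bb P(N_s\ge r)+\int_s^\infty\varphi(t)\,dt\Big),$$
where $N_s$ is a Poisson variable of mean $Ds$. As $|T|\le\ell+4$, we can choose $s$ and then $r$, depending only on $G$, so that $\psi(w)\ge1/2$.

The function $\psi$ vanishes on $T$ and is harmonic elsewhere, so $\psi\Delta\psi=0$. Therefore
$$\mc D(\psi f)=\sum_{\{u,u'\}\in E}\psi(u)\psi(u')[f(u)-f(u')]^2-\sum_uf(u)^2\psi(u)\Delta\psi(u)\le\mc D_{E_T}(f).$$
By (i), $f(w)^2\le4R\,\mc D_{E_T}(f)$. Finally, $v_{k+1}$ is joined to $w$ by $r$ edges of $E_T$, so $[f(v_{k+1})-f(w)]^2\le r\,\mc D_{E_T}(f)$.
\end{proof}

\end{document}
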